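# Positive Feynman propagators from a Fourier transform in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster and Strohmaier proved that formally self-adjoint normally hyperbolic and Dirac-type operators, under the natural definiteness assumptions, have Feynman propagators satisfying both positivity conditions needed for a Hadamard state. We give a short proof by an explicit formula. We average the conserved charge over a time slab, write it as a frequency integral by Plancherel's theorem in the time variable, and cut the integral at zero. Positivity, the field equation and the commutation relations then hold exactly, so there are no smooth errors to correct. One argument covers the complex, hermitian, Dirac and Majorana fields.

## 1. The theorem

We use the conventions of [FS]. Let $(M,g)$ be a globally hyperbolic spacetime of dimension at least two and signature $(+,-,\dots,-)$. Let $E\to M$ be a complex vector bundle of finite rank with a nondegenerate hermitian form $\langle\cdot,\cdot\rangle$, antilinear in its first argument. Put
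$$(u,v)=\int_M\langle u,v\rangle\,d\mathrm{vol}.$$
We write $W\ge0$ if $(f,Wf)\ge0$ for all $f\in C_0^\infty(M;E)$. Operators are identified with their kernels, and symbols are defined by $\partial\mapsto i\xi$.

Let $Q$ be a formally self-adjoint differential operator on $E$ of one of two kinds.

**(B)** $Q$ is normally hyperbolic, that is $\sigma_Q(\xi)=-g^{-1}(\xi,\xi)$, and $\langle\cdot,\cdot\rangle$ is positive definite. Put $k=1$ and $\epsilon=+1$.

**(F)** $Q$ is of Dirac type, that is $\sigma_Q(\xi)^2=g^{-1}(\xi,\xi)$. It is also of definite type: $\langle\cdot,\sigma_Q(\nu^\flat)\cdot\rangle$ is positive definite for the future unit normal $\nu$ of some spacelike Cauchy surface. Put $k=0$ and $\epsilon=-1$.

In case (F), the form $\langle\cdot,\sigma_Q(\xi)\cdot\rangle$ is hermitian and nondegenerate for all timelike $\xi$. By continuity it is therefore positive definite for every future-pointing timelike $\xi$.

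Let $G_{\rm ret}$ and $G_{\rm adv}$ be the retarded and advanced Green operators of $Q$, and put $G=G_{\rm adv}-G_{\rm ret}$.

Write $q=(x,\xi)$ for points of $T^*M$. Let $\Delta$ be the diagonal of $T^*M\setminus0$, and let $C$ be the set of pairs $(q,q')$ of nonzero null covectors on a common bicharacteristic. Let $C_\pm\subset C$ consist of the pairs whose covectors are future/past-pointing. Let $C_{\rm ret/adv}\subset C$ consist of the pairs with $x\in J^\pm(x')$. The Feynman relation is
$$C_F=\big((C_{\rm ret}\cap C_-)\cup(C_{\rm adv}\cap C_+)\big)\setminus\Delta .$$

**Theorem.** *There is a continuous operator $G_F:C_0^\infty(M;E)\to C^\infty(M;E)$, with $QG_Ff=G_FQf=f$ for all $f$, that has the following properties.*

**(a)** *Both $W_-:=-i(G_F-G_{\rm adv})$ and $W_+:=-i\epsilon(G_F-G_{\rm ret})$ are nonnegative.*

**(b)** *$\mathrm{WF}'(G_F)\subset\Delta\cup C_F$ and $\mathrm{WF}'(W_\pm)\subset C_\pm$. In case (B) these are equalities.*

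**(c)** *Suppose $\Gamma$ is a fibrewise antilinear involution of $E$ that commutes with $Q$ and satisfies $\langle\Gamma u,\Gamma v\rangle=\epsilon\langle v,u\rangle$. Then $G_F$ can be chosen so that also*
$$(\Gamma f,G_Fh)=\epsilon\,(\Gamma h,G_Ff).$$

Case (B) is the main theorem of [FS], Theorem 2, together with its real version, Theorem 4. Case (F) gives their Theorems 10 and 12. Part (b) matches their definitions of a Feynman propagator, which require equality in case (B) and inclusion in case (F).

In case (B), the compatibility of $\Gamma$ with $\langle\cdot,\cdot\rangle$ is implicit in [FS]. It is also forced by the conclusion of (c), as one sees by putting $h=Qv$.

## 2. Previous proofs and what is new

**Previous proofs.** Duistermaat and Hörmander [DH] constructed scalar Feynman parametrices and proved positivity modulo smooth kernels. Radzikowski [R] related these parametrices to Hadamard states. Islam and Strohmaier [IS] treated vector bundles and obtained the first inequality in (a) exactly. Fewster and Strohmaier [FS] obtained both inequalities at once, and (c).

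In case (B), the proof in [FS] has four stages:

1. Conjugate $Q$ microlocally to a model operator by Fourier integral operators.
2. Patch the model inverses with a microlocal partition of unity.
3. Dominate the smooth error by a positive kernel, using Grothendieck's description of projective tensor products.
4. Correct the parametrix to an inverse by solving a Cauchy problem in both variables.

In case (F), it uses a pseudodifferential splitting, the domination lemma, and a regularity lemma for $(1+K)^{-1/2}$ with $K$ smoothing.

There are two other established routes to Hadamard states on general spacetimes, and hence to such propagators. The deformation method of Fulling, Narcowich and Wald [FNW] needs a ground state on an ultrastatic model, a proof that this state is Hadamard, and an interpolating spacetime and operator. See [MV] for Dirac fields and [CS] for a recent version with boundaries. The pseudodifferential method [GW, Gé] factorises or diagonalises the evolution to all orders. Both methods can produce pure states, which neither [FS] nor this paper claims.

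**What is new.** The contribution is the formula (4) below and the resulting proof of the whole theorem. To our knowledge both are new. The proof uses a linear ODE, Plancherel's theorem on $\mathbb R$, and the wavefront sets of $G_{\rm ret/adv}$. It needs no parametrix construction, Fourier integral operators, partition of unity, spectral theory, deformation or smooth correction.

For example, take the scalar operator $\Box_g+V$ with $g=\alpha^2dt^2-g_t$, and put $\mu=\alpha^{-1}\sqrt{\det g_t}$. The formula then reads
$$(f,W_\pm f)=\frac1\pi\int_{\pm\tau>0}|\tau|\int_\Sigma\Big|\int_{\mathbb R}e^{-i\tau t}\rho(t)\,(\mu^{1/2}Gf)(t,y)\,dt\Big|^2dy\,d\tau ,$$
where $\rho\in C_0^\infty(\mathbb R)$ is any real function with $\int\rho^2=1$.

**Borrowed ideas.** Identity (2) below is the usual time-slice identity; compare [Di]. Frequency splitting by a one-dimensional Fourier transform is familiar on horizons and at null infinity [KW, DMP]. Smooth time cutoffs appear in the states of Brum and Fredenhagen [BF] and of Fewster and Lang [FL]. Those authors take spectral parts of an operator built from the cut-off propagator, and verify the Hadamard condition by mode analysis on special spacetimes. Here we split the operator $i\partial_t$, or the identity, placed *between* two propagators, so no information about modes is needed.

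## 3. Standard facts

**(S1) Splitting** [BS]. We may take $M=\mathbb R\times\Sigma$ and $g=\alpha^2dt^2-g_t$. Here $\alpha>0$, each $g_t$ is Riemannian, $t$ increases to the future, and each slice is a Cauchy surface. For compact $X\subset M$, the sets $J^+(X)\cap\{t\le b\}$ and $J^-(X)\cap\{t\ge a\}$ are compact.

We write covectors as $\tau\,dt+\eta\,dy$. A nonzero null covector has $\tau\ne0$, and it is future-pointing exactly when $\tau>0$.

**(S2) Green operators** [BGP, B]. There are unique continuous operators $G_{\rm ret/adv}:C_0^\infty\to C^\infty$ that invert $Q$ on both sides and satisfy $\operatorname{supp}G_{\rm ret/adv}f\subset J^\pm(\operatorname{supp}f)$. They are formal adjoints of each other, so $G^*=-G$.

**(S3) Wavefront calculus** [H, Theorems 8.2.9 and 8.2.14]. For tensor products,
$$\mathrm{WF}(u\otimes v)\subset\big(\mathrm{WF}(u)\cup(\operatorname{supp}u\times0)\big)\times\big(\mathrm{WF}(v)\cup(\operatorname{supp}v\times0)\big).$$
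For compositions, suppose that every point of $\mathrm{WF}'(K_1)$ and of $\mathrm{WF}'(K_2)$ has both covectors nonzero. Suppose also that $\operatorname{supp}K_2$ projects properly to the second factor. Then
$$\mathrm{WF}'(K_1K_2)\subset\mathrm{WF}'(K_1)\circ\mathrm{WF}'(K_2).$$

**(S4) Singularities of the Green operators.** One has
$$\mathrm{WF}'(G_{\rm ret/adv})\subset\Delta\cup C_{\rm ret/adv},\qquad \mathrm{WF}'(G)\subset C,$$
with equalities in case (B).

Fact (S4) is background in [FS] too. It holds for every normally hyperbolic operator, with no self-adjointness or positivity assumption; see [S, Theorem A.5] or [F, Theorem 1.1(c)]. Case (F) follows by applying it to $-Q^2$. To show that no parametrix theory is hidden in (S4), the appendix derives it from propagation of singularities.

## 4. Proof of the theorem

### Step 1. Trivialise the bundle in time

Put $\beta=2\alpha^{-2}$ in case (B), and $\beta=\sigma_Q(dt)=i[Q,t]$ in case (F). In both cases $(u,v)_\beta:=(u,\beta v)$ is a positive definite inner product.

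There is a first-order operator $L$, formally skew-adjoint for $(\cdot,\cdot)_\beta$, such that
$$[L,\varphi]=\partial_t\varphi\quad\text{for all }\varphi\in C^\infty(M),\qquad i[Q,t]=\beta\,(iL)^k .$$
In case (B), take $L=\beta^{-1}[Q,t]$. This works because $[Q,t]$ is skew-adjoint for $(\cdot,\cdot)$ and $[[Q,t],\varphi]=2g^{-1}(dt,d\varphi)=\beta\,\partial_t\varphi$. In case (F), take the $(\cdot,\cdot)_\beta$-skew-adjoint part of $\nabla_{\partial_t}$, for any connection $\nabla$ on $E$.

The equation $Lu=0$ is a linear ODE on each line $\mathbb R\times\{y\}$. Solving it identifies $E$ smoothly with $\mathbb R\times E_0$, where $E_0=E|_{t=0}$, and turns $L$ into $\partial_t$.

Write $\langle u,\beta v\rangle\,d\mathrm{vol}=m_t(u,v)\,dt$, where $m_t$ is a positive definite hermitian form on $E_0$ with values in densities on $\Sigma$. Skew-adjointness of $\partial_t$ says that $\partial_tm_t=0$. So with the fixed Hilbert space $\mathcal H=L^2(\Sigma;E_0,m_0)$ we have
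$$(u,v)_\beta=\int_{\mathbb R}(u(t),v(t))_{\mathcal H}\,dt,\qquad i[Q,t]=\beta\,(i\partial_t)^k. \tag{1}$$

### Step 2. Write $iG$ as a frequency integral and cut it at zero

Choose a real $\rho\in C_0^\infty(\mathbb R)$ with $\int\rho^2=1$, and put $\chi(t)=\int_{-\infty}^t\rho^2$. Since $Q$ has order at most two,
$$[Q,\chi]=\rho^2[Q,t]+\rho\rho'\,[[Q,t],t]=\rho\,[Q,t]\,\rho .$$

Let $f,h$ be test sections and put $u=Gh$. By (S1), the section
$$w=[Q,\chi]u=Q(\chi u)=-Q((1-\chi)u)$$
has compact support. Integration by parts gives
$$(G_{\rm adv}f,w)=(f,\chi u),\qquad (G_{\rm ret}f,w)=-(f,(1-\chi)u),$$
because in each case the relevant supports meet in a compact set. Subtracting,
$$(f,Gh)=(Gf,[Q,\chi]Gh)=(\rho Gf,[Q,t]\,\rho Gh). \tag{2}$$

The section $\rho Gf$ is smooth and compactly supported. Let
$$Tf(\tau)=\int_{\mathbb R}e^{-i\tau t}\rho(t)\,(Gf)(t)\,dt\in\mathcal H$$
be its Fourier transform in time. By (1), (2) and Plancherel's theorem,
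$$i(f,Gh)=\frac1{2\pi}\int_{\mathbb R}(-\tau)^k\,(Tf(\tau),Th(\tau))_{\mathcal H}\,d\tau . \tag{3}$$

Let $A_\pm$ be the Fourier multiplier in $t$ with symbol $|\tau|^k\mathbf 1_{\{\pm\tau>0\}}$, and define
$$\boxed{\,W_\pm=-G\,(\rho\beta A_\pm)\,(\rho G).\,} \tag{4}$$
Both bracketed factors map $C_0^\infty$ continuously into itself. So $W_\pm:C_0^\infty\to C^\infty$ is continuous. Since $QG=GQ=0$, we have $QW_\pm=W_\pm Q=0$. Since $G^*=-G$,
$$(f,W_\pm h)=\frac1{2\pi}\int_{\pm\tau>0}|\tau|^k\,(Tf(\tau),Th(\tau))_{\mathcal H}\,d\tau .$$
Thus $W_\pm\ge0$, and (3) says that
$$W_--\epsilon W_+=iG. \tag{5}$$
By (5), the two expressions in
$$G_F:=G_{\rm adv}+iW_-=G_{\rm ret}+i\epsilon W_+ \tag{6}$$
agree. This $G_F$ is a continuous two-sided inverse of $Q$, and it satisfies (a).

### Step 3. Wavefront sets

The kernel of $A_\pm$ is $a_\pm(t-t')\,\delta(y-y')$, where
$$a_\pm(s)=\frac1{2\pi}\int_{\pm\tau>0}|\tau|^ke^{is\tau}\,d\tau=\text{const}\cdot(s\pm i0)^{-k-1}.$$
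The wavefront set of $a_\pm$ is $\{(0,\tau):\pm\tau>0\}$. By the tensor product rule, every point of $\mathrm{WF}'(A_\pm)$ has the form $(t,y,\tau,\eta;\,t',y,\tau,\eta)$ with $(\tau,\eta)\neq0$, and
$$\text{either}\quad\tau=0,\qquad\text{or}\quad t=t'\ \text{ and }\ \pm\tau>0 .$$
The first alternative cannot occur for a null covector.

The supports of the kernels of $\rho\beta A_\pm$ and $\rho G$ project properly to the second factor. For the first this holds because $y=y'$ and $t\in\operatorname{supp}\rho$ on the support, and for the second it follows from (S1). Applying (S3) twice to (4), and using (S4), gives
$$\mathrm{WF}'(W_\pm)\subset C\circ\mathrm{WF}'(A_\pm)\circ C\subset C_\pm .$$

We have $C_+\cap C_-=\emptyset$ and $C_{\rm ret}\cap C_{\rm adv}\subset\Delta$. The two expressions in (6) therefore give
$$\mathrm{WF}'(G_F)\subset(\Delta\cup C_{\rm adv}\cup C_-)\cap(\Delta\cup C_{\rm ret}\cup C_+)=\Delta\cup C_F .$$

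In case (B), equation (6) and the equalities in (S4) give the reverse inclusion:
$$\mathrm{WF}'(G_F)\supset\big(\mathrm{WF}'(G_{\rm adv})\setminus C_-\big)\cup\big(\mathrm{WF}'(G_{\rm ret})\setminus C_+\big)=\Delta\cup C_F .$$
Likewise, (5) and $\mathrm{WF}'(G)=C$ force $\mathrm{WF}'(W_\pm)=C_\pm$. This proves (b).

### Step 4. Conjugations

Let $\Gamma$ be as in (c). It commutes with $G_{\rm ret/adv}$, by their uniqueness. By the definition of $\beta$ and antilinearity, $\Gamma\beta=\epsilon\beta\Gamma$. Hence $(\Gamma u,\Gamma v)_\beta=(v,u)_\beta$.

We may assume that $\Gamma$ commutes with $L$. This is automatic in case (B). In case (F), replace $L$ in Step 1 by $\frac12(L+\Gamma L\Gamma)$, which has all the properties required there.

Then $\Gamma$ is independent of $t$ in our trivialisation. Since $\overline{a_\pm}=a_\mp$, we have $\Gamma A_\pm=A_\mp\Gamma$, and so
$$\Gamma W_\pm=\epsilon\,W_\mp\Gamma . \tag{7}$$
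Using both expressions in (6), we get $\Gamma G_F\Gamma=G_{\rm adv}-i\epsilon W_+=G_F^*$. Therefore
$$(\Gamma f,G_Fh)=(G_F^*\Gamma f,h)=(\Gamma G_Ff,h)=\epsilon\,(\Gamma h,G_Ff).$$
This proves (c) and completes the proof. ∎

## 5. Hadamard states

The existence results for states in [FS], Corollaries 3, 5, 11 and 13, follow at once.

**Corollary.** *The complex bosonic field in case (B) and the Dirac field in case (F) have gauge-invariant quasifree Hadamard states. Given $\Gamma$ as in (c), the hermitian and Majorana fields have quasifree Hadamard states.*

*Proof.* Two nonnegative bisolutions obeying the (anti)commutation relation (5) are the two-point functions of a gauge-invariant quasifree state [DG, Chapter 17]. Writing $\Phi,\Phi^\star$ for the field and its adjoint,
$$\omega(\Phi(u)\Phi^\star(f))=W_-(u\otimes f),\qquad \omega(\Phi^\star(f)\Phi(u))=W_+(u\otimes f).$$
Exchanging the two arguments turns $C_+$ into $C_-$. So both two-point functions satisfy the Hadamard condition, by (b).

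Given $\Gamma$, put $w(f,h)=(\Gamma f,W_-h)$. This is a bisolution with the wavefront set of $W_-$, and $w(\Gamma f,f)\ge0$. By (7), $w(h,f)=(\Gamma f,W_+h)$. Hence (5) gives
$$w(f,h)-\epsilon\,w(h,f)=i(\Gamma f,Gh).$$
These are the conditions for $w$ to define a quasifree Hadamard state of the hermitian or Majorana field. ∎

## Appendix. A direct proof of (S4)

This appendix is not needed by a reader who accepts the classical fact (S4).

We use the propagation of singularities theorem ([DH, §6.1], and [De] for systems). Let $B$ be a differential operator on a vector bundle with real scalar principal symbol $b$. Then, outside $\mathrm{WF}(Bu)$, the set $\mathrm{WF}(u)$ lies in $\{b=0\}$ and is invariant under the Hamiltonian flow of $b$. We need the invariance only where $\partial_\xi b\ne0$.

Put $P=Q$ in case (B) and $P=-Q^2$ in case (F). Applying the theorem on $M\times M$, with $P$ acting in the first variable or its transpose in the second, gives the following statement.

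> **(PS)** Let $Z=\Delta$ or $Z=\emptyset$, and suppose that $\mathrm{WF}'(PK)$ and $\mathrm{WF}'(KP)$ lie in $Z$. If $(q,q')\in\mathrm{WF}'(K)\setminus Z$, then each of the two covectors is null or zero. A nonzero one can be moved along its bicharacteristic, with the other held fixed, and the pair stays in $\mathrm{WF}'(K)$ as long as it does not meet $Z$.

**The inclusions.** For $K=G_{\rm ret}$, both $PK$ and $KP$ are differential operators, so (PS) applies with $Z=\Delta$. The kernel $K$ vanishes where $t<t'$. Also, $t$ takes every real value on each inextendible null geodesic.

Let $(q,q')\in\mathrm{WF}'(K)\setminus\Delta$. If the covector of $q$ were zero, we could move $q'$ to the future without meeting $\Delta$ until $t<t'$, which is impossible. So it is nonzero, and we can move $q$ to the past. The pair must meet $\Delta$ before it reaches the region $t<t'$. This says that $(q,q')\in C_{\rm ret}$.

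The same argument applies to $G_{\rm adv}$. Thus $\mathrm{WF}'(G)\subset\Delta\cup C$, and (PS) with $Z=\emptyset$ excludes the non-null points of $\Delta$.

**The equalities in case (B).** The properties $W_\pm\ge0$, $W_--W_+=iG$ and $\mathrm{WF}'(W_\pm)\subset C_\pm$ were proved using only the inclusions, so we may use them here.

It suffices to show that $(q,q)\in\mathrm{WF}'(G)$ for every nonzero null $q$. Indeed, (PS) then gives $\mathrm{WF}'(G)=C$. A point of $C_{\rm ret}\setminus\Delta$ is not in $\mathrm{WF}'(G_{\rm adv})$, so it lies in $\mathrm{WF}'(G_{\rm ret})$. Moreover $\Delta=\mathrm{WF}'(QG_{\rm ret})\subset\mathrm{WF}'(G_{\rm ret})$. The advanced case is symmetric.

Fix a nonzero null $q=(s,y,\tau,\eta)$, and note that $\eta\ne0$. Work in local coordinates and an orthonormal frame. A kernel $K$ with $\mathrm{WF}'(K)\subset C$ has a restriction $rK$ to $t=t'=s$. Its wavefront set lies in the projection of the part of $\mathrm{WF}(K)$ over this submanifold [H, Theorem 8.2.4]. Call $K$ *regular* if
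$$p:=(y,\eta;y,\eta)\notin\mathrm{WF}'(rK).$$

By Green's formula, the solution with Cauchy data $u=0$, $\partial_\nu u=v$ on $\{t=s\}$ is $u(x)=-\int G(x;s,y')v(y')\,dA(y')$. So $rG=0$, and $r(\partial_tG)$ is a nowhere vanishing multiple of the delta kernel. In particular, $\partial_tG$ is not regular.

Suppose that $(q,q)\notin\mathrm{WF}'(G)$. Assume $\tau>0$; otherwise exchange the roles of $W_+$ and $W_-$. Since $W_+=W_--iG$, we have $(q,q)\notin\mathrm{WF}'(W_+)$. This is the only point of $C_+$ over $t=t'=s$ that projects to $p$. Hence $W_+$ and $\partial_tW_+$ are regular. Since $rG=0$, the kernel $W_-$ is regular too.

Let $e,e'$ be test sections on the slice. Apply the Cauchy–Schwarz inequality for $W_-\ge0$ to mollifications of $\delta'(t-s)\,e$ and $\delta(t-s)\,e'$. In the limit,
$$\big|(e,r(\partial_tW_-)e')\big|^2\le\big(e,r(\partial_t\partial_{t'}W_-)e\big)\,\big(e',(rW_-)e'\big).$$
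The limit is justified because $W_-$, smeared in its two spatial variables, is smooth in $(t,t')$ [H, Theorem 8.2.12].

Now take for $e,e'$ plane waves cut off near $y$, with frequencies of comparable size in a small cone around $\eta$. The first factor on the right grows at most polynomially. The second decreases rapidly, because $W_-$ is regular. So $\partial_tW_-$ is regular. Then $i\partial_tG=\partial_tW_--\partial_tW_+$ is regular, a contradiction. ∎
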